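\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Op}{\mathsf{H}_\mu}
\newcommand{\OpD}{\mathsf{H}_{\rm D}}
\newcommand{\RD}{\mathsf{R}_{\rm D}}
\newcommand{\Rm}{\mathsf{R}_\mu}
\newcommand{\m}{\mathsf{m}_\mu}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lm}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle_\mu}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
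\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Short proofs for the diffusion operator with jumps]
{Numerical range and spectrum of the diffusion operator with random jumps
from the boundary: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krej\v{c}i\v{r}\'{\i}k, Lotoreichik, Pankrashkin and Tu\v{s}ek realised the
generator of a diffusion with random jumps from the boundary as an operator
with compact resolvent in $L^2$, and showed that its numerical range is
nevertheless all of $\C$. We give a short proof of this theorem. The
boundary-layer construction is replaced by one inequality for the Dirichlet
resolvent applied to the constant function. We also prove the other theorems
of their paper from scratch, some in a stronger form. The root vectors are
complete even for singular jump measures, the interlacing of eigenvalues needs
no simplicity assumption, and the enclosure for perturbations of the ground
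state holds with the square of the original constant.
\end{abstract}

\maketitle

\section{Introduction}

Let a particle diffuse in a bounded domain $\Omega$. Whenever it reaches the
boundary, it is moved to a random interior point with a fixed law $\mu$, and
the motion resumes from there. Ben-Ari and Pinsky \cite{BP07,BP09} studied the
spectrum and the ergodic behaviour of this process. Its generator is an
elliptic operator acting on functions whose boundary value equals their
$\mu$-average.

The $L^2$-theory of this generator is due to Krej\v{c}i\v{r}\'{\i}k,
Lotoreichik, Pankrashkin and Tu\v{s}ek \cite{KLPT}. The purpose of this note is
to simplify it, and above all to simplify the computation of the numerical
range.

\subsection{Setting and state of the art}
Our assumptions are those of \cite{KLPT}. The open set $\Omega\subset\R^d$,
$d\ge2$, is bounded, connected and of class $C^2$. The matrix function $a$ is
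real, symmetric and uniformly positive definite, with entries in
$C^1(\overline\Omega)$. We write $Lu:=-\nabla\cdot a\nabla u$. The Radon
probability measure $\mu$ on $\Omega$ is such that
\[
  u\mapsto\av{u}:=\int_\Omega u\dd\mu
\]
is a continuous functional on $H^2(\Omega)$. The operator of interest acts in
$L^2(\Omega)$ by
\[
  \Op u:=Lu,\qquad
  \dom\Op:=\big\{u\in H^2(\Omega)\colon u|_{\partial\Omega}=\av{u}\big\}.
\]

The realisation in $L^\infty(\Omega)$ is treated in \cite{AKK16}, and the
one-dimensional $L^2$-theory for a point mass in \cite{KK16,KK20}. For the
present setting, \cite{KLPT} contains five theorems (we use the numbering of the
arXiv version): a resolvent formula (Theorem~2.5), the computation of the
numerical range (Theorem~3.1), and three results locating eigenvalues
(Theorems~5.4, 5.5 and~5.8). For measures with an $L^2$-density, that paper also
finds the adjoint and proves completeness of the root vectors (Propositions~4.3
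and~4.4). The results on eigenvalues are motivated by a question from
\cite{BP07}: is
\[
  \lm_1(\mu):=\inf\{\Re\lm\colon \lm\in\sigma(\Op)\setminus\{0\}\}
\]
itself an eigenvalue?

\subsection{Main results}
Our main contribution is a new proof of \cite[Thm.~3.1]{KLPT}:
\[
  \boxed{\text{the numerical range of $\Op$ is $\C$.}}
\]
The original proof, which is the only one we know in this setting, builds trial
functions by rescaling a profile in a thin collar of $\partial\Omega$. It needs
the $C^2$-regularity of the distance function, the volume of the collar, Green's
formula with the conormal derivative, and asymptotic estimates of the resulting
terms. We use none of these. If $\OpD$ is the Dirichlet realisation of $L$, the
maximum principle shows that $g_t=t(\OpD+t)^{-1}\one$ takes values in $[0,1]$.
Consequently
\[
  (\OpD g_t,g_t)\le(\OpD g_t,\one).
\]
The left-hand side tends to infinity with $t$, because
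$\one\notin H^1_0(\Omega)$. These two facts yield trial functions whose Rayleigh
quotients converge to any prescribed complex number; see
Theorem~\ref{thm:range}.

We also prove the other four theorems of \cite{KLPT}, the formula for the
adjoint, and completeness. No result of that paper is used. The proof of the
resolvent formula (Theorem~\ref{thm:res}) is the computation of \cite{KLPT},
merely condensed. Completeness (Theorem~\ref{thm:complete}) is obtained for every
measure allowed above, including point masses when $d=2,3$; to our knowledge
this extension is new. The enclosures concern two classes of measures.

\subsubsection*{Class I}
For perturbations of the uniform measure, a single lower bound gives both the
reality of the low eigenvalues and their interlacing with the Dirichlet ones
(Theorem~\ref{thm:I}). The Dirichlet eigenvalues need not be simple.

\subsubsection*{Class II}
For perturbations of the ground state, a direct estimate of the characteristic
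equation replaces the constant $\sqrt\varepsilon$ of \cite[Thm.~5.8]{KLPT} by
$\varepsilon<1$ (Theorem~\ref{thm:II}).

\smallskip
We do not revisit the comparison with the $L^\infty$-realisation, or the further
properties of eigenvectors listed in \cite{KLPT}.

\subsection{Structure of the paper}
Section~\ref{sec:def} contains the maximum principle and the resolvent formula.
Section~\ref{sec:range}, on the numerical range, depends only on the material up
to Lemma~\ref{lem:max}. Root vectors and the adjoint are the subject of
Section~\ref{sec:root}, and the enclosures are proved in
Section~\ref{sec:encl}.

\section{The operator and its resolvent}\label{sec:def}

The norm and inner product of $L^2(\Omega)$ are denoted by $\|\cdot\|$ and
$(\cdot,\cdot)$, the latter being linear in the first entry. We put
$q[u]:=\int_\Omega a\nabla u\cdot\nabla\overline u\dd x$.

We take the following textbook facts from \cite[Ch.~8]{GT}. The operator
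$\OpD u:=Lu$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$ is self-adjoint and is
associated with the form $q$ on $H^1_0(\Omega)$. Its resolvent
$\RD(\lm):=(\OpD-\lm)^{-1}$ is compact in $L^2(\Omega)$ and bounded into
$H^2(\Omega)$. Its eigenvalues are $0<\lm_1<\lm_2\le\lm_3\le\dots$, with real
orthonormal eigenfunctions $\chi_n$, and $\chi_1>0$. On $H^1_0(\Omega)$ the
quantity $q[u]^{1/2}$ is an equivalent norm, and $q[u]\ge\lm_1\|u\|^2$. In
particular, the constant function $\one$ does not belong to $H^1_0(\Omega)$.

\begin{remark}
For singular $\mu$, the functional $\av{\cdot}$ is extended from
$C^\infty(\overline\Omega)$ to $H^2(\Omega)$ by continuity. It still satisfies
$\av{u}\ge0$ whenever $u\ge0$ almost everywhere, since the usual approximation by
a partition of unity, translation and mollification preserves the sign.
\end{remark}

Subtracting the boundary value, we see that $\dom\Op$ consists of the functions
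\begin{equation}\label{eq:dom}
  u=u_0+c\one,\qquad u_0\in\dom\OpD,\quad \av{u_0}=0,\quad c\in\C,
\end{equation}
and that $\Op u=\OpD u_0$. Fix once and for all a real
$\theta\in C_0^\infty(\Omega)$ with $\av{\theta}=1$. For $t>0$ and
$\lm\in\rho(\OpD)$ set
\[
  g_t:=t\RD(-t)\one,\qquad \m(\lm):=\av{\RD(\lm)\one}.
\]

\begin{lem}\label{lem:max}
One has $0\le g_t\le1$ for $t>0$, and
$\m(\lm)\ge\|(L-\lm)\theta\|_\infty^{-1}>0$ for $\lm<\lm_1$.
\end{lem}

\begin{proof}
This is the weak maximum principle. Let $\lm<\lm_1$, and let $u\in H^2(\Omega)$
be real with $(L-\lm)u\ge0$ and $u|_{\partial\Omega}\ge0$. Then
$u^-:=\max(-u,0)$ lies in $H^1_0(\Omega)$, and
\[
  0\le\big((L-\lm)u,u^-\big)=-q[u^-]+\lm\|u^-\|^2\le(\lm-\lm_1)\|u^-\|^2 .
\]
Hence $u\ge0$. With $\lm=-t$ this applies to $g_t$ and to $\one-g_t$. It also
applies to $M\RD(\lm)\one-\theta$ with $M=\|(L-\lm)\theta\|_\infty$, and
averaging this function gives $M\m(\lm)\ge1$.
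\end{proof}

\begin{prop}\label{prop:dense}
The domain of $\Op$ is dense in $L^2(\Omega)$.
\end{prop}

\begin{proof}
Let $y\perp\dom\Op$. For $\varphi\in C_0^\infty(\Omega)$ the function
$\varphi-\av{\varphi}\theta$ is in $\dom\Op$, so
$(\varphi,y)=\av{\varphi}(\theta,y)$. Letting $\varphi\to\one$ pointwise with
$0\le\varphi\le1$ gives $(\theta,y)=(\one,y)$, which is zero as
$\one\in\dom\Op$. Thus $y\perp C_0^\infty(\Omega)$, and $y=0$.
\end{proof}

The next theorem is \cite[Thm.~2.5]{KLPT}. The description of eigenvalues
through the zeros of $\m$ goes back to \cite{BP07}.

\begin{thm}\label{thm:res}
For $\lm\in\rho(\OpD)$ put $\psi_\lm:=\one+\lm\RD(\lm)\one$.
\begin{enumerate}
\item[(i)] If $\lm\in\rho(\OpD)$ and $\lm\m(\lm)\ne0$, then $\lm\in\rho(\Op)$,
and
\begin{equation}\label{eq:krein}
  \Rm(\lm):=(\Op-\lm)^{-1}
  =\RD(\lm)-\frac{\av{\RD(\lm)\,\cdot\,}}{\lm\m(\lm)}\,\psi_\lm
\end{equation}
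is compact. The operator $\Op$ is closed and has purely discrete spectrum.
\item[(ii)] The kernel of $\Op$ is $\C\one$.
\item[(iii)] A point $\lm\in\rho(\OpD)\setminus\{0\}$ is an eigenvalue of $\Op$
exactly when $\m(\lm)=0$. Its eigenspace is then $\C\psi_\lm$.
\end{enumerate}
\end{thm}

\begin{proof}
The function $\psi_\lm$ solves $(L-\lm)\psi_\lm=0$ and has boundary value $1$.
Given $f\in L^2(\Omega)$ and $c\in\C$, the only $H^2$-solution of $(L-\lm)u=f$
with boundary value $c$ is therefore $u=\RD(\lm)f+c\psi_\lm$. Since
$\av{\psi_\lm}=1+\lm\m(\lm)$, this solution belongs to $\dom\Op$ exactly when
\[
  \av{\RD(\lm)f}+c\,\lm\m(\lm)=0 .
\]
Taking $f=0$ gives (ii) and (iii). If $\lm\m(\lm)\neq0$, the equation determines
$c$ and gives \eqref{eq:krein}, which is a bounded rank-one perturbation of a
compact operator. By Lemma~\ref{lem:max} this case occurs for $\lm=-1$. So $\Op$
is closed with compact resolvent, and its spectrum is discrete.
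\end{proof}

\section{Numerical range}\label{sec:range}

The numerical range of $\Op$ is the set of quotients $(\Op u,u)/\|u\|^2$ with
$0\ne u\in\dom\Op$. It is convex by the Toeplitz--Hausdorff theorem
\cite[Thm.~V.3.1]{Ka}.

\begin{thm}\label{thm:range}
Every complex number belongs to the numerical range of $\Op$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:max} we have $g_t\le1$ and $\OpD g_t=t(\one-g_t)\ge0$. Hence
\begin{equation}\label{eq:key}
  q[g_t]=(\OpD g_t,g_t)\le(\OpD g_t,\one)=:F_t .
\end{equation}
As $t\to\infty$, the spectral theorem gives $g_t\to\one$ in $L^2(\Omega)$. If
$q[g_t]$ were bounded along a sequence $t\to\infty$, weak compactness would put
$\one$ in $H^1_0(\Omega)$. Therefore $q[g_t]\to\infty$, and so $F_t\to\infty$.

For large $t$ let
\[
  f_t:=\frac{g_t-\av{g_t}\theta}{F_t}\in\dom\OpD .
\]
Then $\av{f_t}=0$. Moreover $(\OpD f_t,\one)=1$, because
$\int_\Omega L\theta\dd x=0$. From \eqref{eq:key} and $0\le\av{g_t}\le1$ we get
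\[
  \lm_1^{1/2}\|f_t\|\le q[f_t]^{1/2}
  \le\frac{F_t^{1/2}+q[\theta]^{1/2}}{F_t}\longrightarrow0 .
\]
For any $z\in\C$ the function $u_t:=\one+zf_t$ is in $\dom\Op$ by
\eqref{eq:dom}, and
\[
  \frac{(\Op u_t,u_t)}{\|u_t\|^2}
  =\frac{z+|z|^2q[f_t]}{\|\one+zf_t\|^2}\longrightarrow\frac{z}{|\Omega|}.
\]
So the numerical range is dense in $\C$. Every point of $\C$ then lies in a
triangle with vertices in the numerical range, and convexity completes the
proof.
\end{proof}

\begin{remark}
The ideas of perturbing $\one$, restoring the boundary condition with $\theta$,
and finishing by convexity are taken from \cite{KLPT}. The simplification comes
from the choice of $g_t$ and from \eqref{eq:key}. The number $F_t$ is the
standard approximating form from the theory of Dirichlet forms
\cite[Sec.~1.3]{FOT}, evaluated at $\one$.
\end{remark}

\begin{remark}
It follows at once that $\Op$ is not symmetric, so the separate proof of
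non-self-adjointness in \cite[Prop.~2.8]{KLPT} is not needed.
\end{remark}

\section{Root vectors and the adjoint}\label{sec:root}

In \cite{KLPT}, completeness for $L^2$-densities is deduced from a formula for
the resolvent of the adjoint, Weyl's asymptotics and Keldysh's theorem
\cite[Ch.~V]{GK}. We replace these by one classical fact from function theory,
which is applied directly to \eqref{eq:krein}.

A meromorphic function in a half-plane is of \emph{bounded type} if it is a
quotient of two bounded holomorphic functions. Such functions form a field.
Krein's theorem (\cite{Kr47}; see \cite[Ch.~6]{RR}) states that an entire function
$\Phi\not\equiv0$ of bounded type in both half-planes $\pm\Im\zeta>0$ is of
exponential type, and that its type equals
$\max_\pm\limsup_{s\to+\infty}s^{-1}\log|\Phi(\pm\ii s)|$. An entire function of
exponential type zero that is bounded on a line is constant, by the theorems of
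Phragm\'en--Lindel\"of and Liouville. Consequently:
\begin{itemize}
\item[(K)] \emph{If an entire function is of bounded type in both half-planes
$\pm\Im\zeta>0$ and tends to zero as $\zeta\to\pm\ii\infty$ along the imaginary
axis, then it vanishes identically.}
\end{itemize}
The reduction of completeness to a statement about entire functions is
Keldysh's. The use of functions of bounded type and of Krein's theorem for
rank-one perturbations follows Baranov and Yakubovich \cite{BY16,BY18}.

\begin{lem}\label{lem:entire}
Let $f,y\in L^2(\Omega)$. If $\lm\mapsto(\Rm(\lm)f,y)$ extends to an entire
function, then it is identically zero.
\end{lem}

\begin{proof}
We apply (K) to the even entire function $\Phi(\zeta):=(\Rm(\zeta^2)f,y)$. Let
$\mathcal N$ be the field of functions of bounded type in $\Im\zeta>0$. It
contains every holomorphic $G$ with $\Im G\ge0$, because $(G+\ii)^{-1}$ is
bounded. In particular it contains $\zeta$. Since
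\[
  \Im\frac{\zeta}{\lm_n-\zeta^2}
  =\frac{(\lm_n+|\zeta|^2)\Im\zeta}{|\lm_n-\zeta^2|^2}>0,
\]
it also contains $\zeta\,(\RD(\zeta^2)f_1,f_1)$ for each $f_1\in L^2(\Omega)$. By
polarisation, all the functions $(\RD(\zeta^2)f_1,f_2)$ lie in $\mathcal N$.

Choose $h\in L^2(\Omega)$ with $\av{\OpD^{-1}\,\cdot\,}=(\cdot,h)$. Then
\begin{equation}\label{eq:h}
  \av{\RD(\lm)f_1}=(\OpD\RD(\lm)f_1,h)=(f_1,h)+\lm(\RD(\lm)f_1,h).
\end{equation}
As $\m\not\equiv0$, formulae \eqref{eq:krein} and \eqref{eq:h} show that
$\Phi\in\mathcal N$. Being even, $\Phi$ is of bounded type in the lower
half-plane too.

On the imaginary axis $\zeta^2=-t$, and \eqref{eq:krein} reads
\[
  \Rm(-t)f=\RD(-t)f+\frac{\av{\RD(-t)f}}{t\,\m(-t)}\,(\one-g_t).
\]
Here $|\av{\RD(-t)f}|\le\|f\|\|h\|$ by \eqref{eq:h}. By Lemma~\ref{lem:max}, we
have $t\,\m(-t)\ge(\|L\theta\|_\infty+\|\theta\|_\infty)^{-1}$ for $t\ge1$. Since
$\RD(-t)f\to0$ and $g_t\to\one$ in $L^2(\Omega)$, we obtain $\Rm(-t)f\to0$ as
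$t\to\infty$. Now (K) gives $\Phi\equiv0$.
\end{proof}

\begin{thm}\label{thm:complete}
The root vectors of $\Op$ span a dense subspace of $L^2(\Omega)$, and so do
those of $\Op^*$. In particular, $\Op$ has infinitely many eigenvalues.
\end{thm}

\begin{proof}
Let $\nu$ be an eigenvalue of $\Op$ and $P$ its Riesz projection. The principal
part of $\Rm(\lm)$ at $\nu$ has the coefficients $-(\Op-\nu)^jP$, $j\ge0$. The
finite-dimensional spaces $\ran P$ and $\ran P^*$ are the root spaces of $\Op$
at $\nu$ and of $\Op^*$ at $\overline\nu$; see \cite[Sec.~III.6]{Ka}. Thus
$(\Rm(\lm)f,y)$ has a removable singularity at $\nu$ if $y\perp\ran P$ or
$f\perp\ran P^*$.

If $y$ is orthogonal to all root vectors of $\Op$, Lemma~\ref{lem:entire} gives
$(\Rm(-1)f,y)=0$ for all $f$. Then $y\perp\dom\Op$, and $y=0$ by
Proposition~\ref{prop:dense}. If $f$ is orthogonal to all root vectors of
$\Op^*$, the same lemma gives $\Rm(-1)f=0$, so $f=0$. Finally, finitely many
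finite-dimensional root spaces cannot span a dense subspace.
\end{proof}

\begin{prop}
If $\mathsf{d}\mu=w\dd x$ with $w\in L^2(\Omega)$, then $\dom\Op^*=\dom\OpD$ and
$\Op^*g=\OpD g-(\OpD g,\one)w$.
\end{prop}

\begin{proof}
For $u\in\dom\Op$ the function $u_0$ in \eqref{eq:dom} is $u-(u,w)\one$. So for
$g\in\dom\OpD$,
\[
  (\Op u,g)=\big(u-(u,w)\one,\OpD g\big)=\big(u,\OpD g-(\OpD g,\one)w\big).
\]
Conversely, $\av{\cdot}$ is now bounded on $L^2(\Omega)$, so \eqref{eq:krein}
gives $\Rm(-1)=B\,\RD(-1)$ with a bounded operator $B$. Hence
$\dom\Op^*=\ran\big(\RD(-1)B^*\big)\subset\dom\OpD$.
\end{proof}

\section{Spectral enclosures}\label{sec:encl}

In this section $\mathsf{d}\mu=w\dd x$ with a probability density
$w\in L^2(\Omega)$. Then
\begin{equation}\label{eq:series}
  \m(\lm)=(\RD(\lm)\one,w)=\sum_{n\ge1}\frac{\alpha_n}{\lm_n-\lm},
  \qquad \alpha_n:=(\one,\chi_n)(\chi_n,w)\in\R,
\end{equation}
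and $\sum_n|\alpha_n|\le|\Omega|^{1/2}\|w\|$. We write
\[
  \delta(\lm):=\dist(\lm,\sigma(\OpD)),\qquad
  \Pi_k:=\Big\{\lm\in\C\colon\Re\lm\le\frac{\lm_k+\lm_{k+1}}2\Big\}.
\]
Thus $\|\RD(\lm)\|=1/\delta(\lm)$. For $\lm\in\Pi_k$ one has
$\delta(\lm)=|\lm_j-\lm|$ for some $j\le k$.

\subsection{Densities close to the uniform one}

\begin{hyp}\label{hyp:I}
The density is $w=|\Omega|^{-1}\one+v$, and for some $k\ge1$
\[
  \|v\|<\frac{\gamma}{|\Omega|},\qquad\text{where }
  \gamma:=\min_{n\le k}|(\chi_n,\one)|.
\]
\end{hyp}

The following statement contains \cite[Thms.~5.4 and~5.5]{KLPT}. The function
$p$ in its proof, and the use of the Cauchy--Schwarz inequality, come from
there. Keeping the estimate quantitative merges the two proofs and removes the
analysis of the poles of $\m$, together with the simplicity assumption; compare
\cite[Rem.~5.6]{KLPT}.

\begin{thm}\label{thm:I}
Assume Hypothesis~\ref{hyp:I}. Then all eigenvalues of $\Op$ in $\Pi_k$ are
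real. Each non-empty interval $(\lm_i,\lm_{i+1})$ with $i<k$ contains exactly one
of them, and it is geometrically simple.
\end{thm}

\begin{proof}
Let $\lm\in\Pi_k\cap\rho(\OpD)$. The coefficient of $\RD(\lm)\one$ at the nearest
Dirichlet eigenvalue shows that $\|\RD(\lm)\one\|\ge\gamma/\delta(\lm)$, while
$\|\RD(\lm)v\|\le\|v\|/\delta(\lm)$. With
$\kappa:=\gamma(\gamma/|\Omega|-\|v\|)>0$ we get
\begin{align*}
  p(\lm):=\sum_{n\ge1}\frac{\alpha_n}{|\lm_n-\lm|^2}
  &=\big(\RD(\lm)\one,\RD(\lm)w\big)\\
  &\ge\|\RD(\lm)\one\|\Big(\frac{\|\RD(\lm)\one\|}{|\Omega|}-\|\RD(\lm)v\|\Big)
  \ge\frac{\kappa}{\delta(\lm)^2}.
\end{align*}
By \eqref{eq:series}, $\Im\m(\lm)=p(\lm)\Im\lm$, so $\m$ has no non-real zeros in
$\Pi_k$. On $(\lm_i,\lm_{i+1})$ we have $\m'=p\ge\kappa\delta^{-2}$, and
$\delta^{-2}$ is not integrable near either endpoint. So $\m$ increases strictly
from $-\infty$ to $+\infty$ there. Both claims now follow from
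Theorem~\ref{thm:res}(iii).
\end{proof}

This recovers the partial answer to the question of Ben-Ari and Pinsky given in
\cite[Prop.~5.7]{KLPT}.

\begin{cor}
Assume Hypothesis~\ref{hyp:I} with $k=2$. Then $\lm_1(\mu)$ is an eigenvalue of
$\Op$ and lies in $(\lm_1,\lm_2)$. If $\lm_2<\lm_3$, then moreover
\[
  \Big|\frac{\alpha_1}{\lm_1-\lm_1(\mu)}+\frac{\alpha_2}{\lm_2-\lm_1(\mu)}\Big|
  \le\frac{|\Omega|^{1/2}\|w\|}{\lm_3-\lm_2}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:I}, the eigenvalues with $\Re\lm<\lm_2$ are real, and exactly
one lies in $(\lm_1,\lm_2)$. The only eigenvalue below $\lm_1$ is $0$, since
$\m>0$ there. It remains to exclude $\lm_1$. If $\Op u=\lm_1u$ with $u$ as in
\eqref{eq:dom}, then $(\OpD-\lm_1)u_0=\lm_1c\one$. Pairing with $\chi_1$ gives
$c=0$, so $u_0\in\C\chi_1$. As $\av{\chi_1}>0$, this forces $u_0=0$. The
inequality follows from $\m(\lm_1(\mu))=0$ on estimating the terms with $n\ge3$
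in \eqref{eq:series}.
\end{proof}

\subsection{Densities close to the ground state}

\begin{thm}\label{thm:II}
Let $w=\chi_1/(\chi_1,\one)+v$ and $\varepsilon:=|\Omega|^{1/2}\|v\|$. Every
non-zero $\lm\in\sigma(\Op)$ satisfies
\[
  \delta(\lm)\le\varepsilon\,|\lm_1-\lm| .
\]
If $\varepsilon<1$, then $\sigma(\Op)\cap\Pi_1\subset\{0,\lm_1\}$.
\end{thm}

\begin{proof}
The inequality is trivial for $\lm\in\sigma(\OpD)$. Otherwise
\[
  0=\m(\lm)=\frac1{\lm_1-\lm}+(\RD(\lm)\one,v),
\]
and the last term is at most $\varepsilon/\delta(\lm)$ in modulus. For the second
claim, note that $\delta(\lm)=|\lm_1-\lm|$ on $\Pi_1$.
\end{proof}

\begin{remark}
For $\varepsilon<1$, \cite[Thm.~5.8]{KLPT} asserts that every
$\lm\in\sigma(\Op)\setminus[0,\infty)$ is non-real, lies outside $\Pi_1$, and
satisfies $\delta(\lm)\le\sqrt\varepsilon\,|\lm_1-\lm|$. All of this follows from
Theorem~\ref{thm:II}, as $\varepsilon\le\sqrt\varepsilon$.
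\end{remark}

\end{document}
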